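\documentclass[reprint,aps]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{physics}
\newcommand{\I}{\mathrm{i}}
\DeclareMathOperator{\perm}{perm}
\newtheorem{formula}{Formula}

\begin{document}

\title{A scheme for high-dimensional GHZ generation with polynomial success probability in linear optics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
High-dimensional GHZ states are the starting resource for linear optical quantum computing with qudits. However, the known schemes for heralding them from single photons succeed with a probability that falls exponentially with the dimension $d$. Here, we give a fixed interferometer that heralds the exact $N$-photon GHZ state with probability $\Omega(d^{1-2N})$ for each $N$, using a number of photons linear in $d$ and a single detection pattern. We prove that polynomial decay is unavoidable: without feed-forward the success probability is $O(d^{1-N})$, however many photons are used. One round of switching removes the decay. With repeated feed-forward the state costs $O(Nd)$ photons on average, which is optimal up to a constant factor.
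\end{abstract}

\maketitle

A single photon spread over $d$ optical modes carries a qudit, and an interferometer can apply any unitary to it. The difficult step in computing with such qudits is entangling them. Paesani et al.~\cite{Paesani2021} showed that GHZ states of any photon number $N$ and dimension $d$ can be heralded from single photons with a discrete Fourier transform (DFT), and that these states can be fused into universal cluster states. Chin et al.~\cite{Chin2024} reduced the input to $Nd$ photons. For $N=2$ and $N=3$, Bhatti and Barz~\cite{Bhatti2024} improved on both success probabilities, obtaining
\begin{equation}
\frac{d}{3}\Big(\frac{2}{9}\Big)^{d-1}
\quad\text{and}\quad
\frac{d}{4}\Big(\frac{3}{32}\Big)^{d-1}
\label{eq:BB}
\end{equation}
with $3d$ and $4d$ photons respectively, and found further gains from extra photons and from multiplexed photon subtraction. To our knowledge, the success probability of every scheme published for general $d$ decays exponentially with $d$. The low efficiency of linear optics is one reason why recent qudit architectures look to multi-level emitters for their resource states~\cite{Yamazaki2026}.

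Here, we show that the exponential cost can be removed. We call a scheme \emph{static} if single photons and vacuum enter a fixed interferometer, and a measurement of all but $Nd$ fixed output modes heralds the GHZ state, up to known phases on its $d$ terms. We prove that, for all $N,d\ge2$, the best success probability of a static scheme obeys
\begin{equation}
\frac{c_N}{d^{2N-1}}\;\le\;P_{\mathrm{static}}(N,d)\;\le\;\frac{(31N)^N}{d^{N-1}},
\label{eq:main}
\end{equation}
where $c_N>0$ depends only on $N$. The lower bound comes from an explicit circuit, which takes $2d+4$ photons for a Bell pair and $4d+4$ for a three-photon GHZ state. The same circuit provides heralded two-qudit gates with success probability polynomial in $1/d$. Finally, we show that the minimal average photon cost with feed-forward is $\Theta(Nd)$. Sources, circuits and detectors are taken to be ideal throughout.

\ \\
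\noindent\textbf{Heralding without bunching.}
We write states as polynomials in creation operators acting on the vacuum. If $y_{j,k}$ creates a photon in level $k$ of qudit $j$, the target is
\begin{equation}
G=\sum_{k=0}^{d-1}\prod_{j=1}^{N}y_{j,k}=\sqrt d\,\ket{\mathrm{GHZ}(N,d)}.
\end{equation}
Let $m$ photons enter the $m$ inputs of an interferometer $U$ whose zero-th output is uniform, $U_{i,0}=1/\sqrt m$. A set $\mathcal X$ of $Nd$ other outputs encodes the qudits. The part of photon $i$ that reaches them is the linear form $\ell_i=\sum_{x\in\mathcal X}U_{i,x}\,y_x$.

The scheme of Ref.~\cite{Paesani2021} detects $m-N$ photons in output $0$. This outcome does not reveal which $N$ photons are left, so it heralds the elementary symmetric polynomial
\begin{equation}
S_N=\sum_{i_1<\dots<i_N}\ell_{i_1}\cdots\ell_{i_N}.
\end{equation}
Its probability is $\|S_N\|^2\,(m-N)!/m^{m-N}$. The second factor, roughly $e^{-m}$, is the price of bunching almost all photons into one mode.

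The same state can be heralded while the photons stay in separate modes. We use the following circuit.
\begin{enumerate}
\item The $m$ photons, which we call the register, pass through $U$.
\item Every mode $x\neq0$ is tapped by a weak beam splitter, with reflectivity $r^2=N/m$ and transmissivity $t^2=1-r^2$. The reflected ports with $x\in\mathcal X$ are the output modes.
\item Mode $0$ passes through a beam splitter with transmission amplitude $2t/3$. Its other input is the zero-th output of an $N$-mode DFT, fed with $N$ additional \emph{refill} photons.
\item The $m$ transmitted modes pass through $U^{-1}$. The herald is one photon in each of the $m$ final ports, and vacuum in every unused port.
\end{enumerate}
Without steps 2 and 3, every register photon would return to its own detector with certainty. The taps remove only about $N$ photons on average, and step 3 disturbs only one mode, so the damage does not grow with $m$. A photon that leaves through a tap creates a vacancy at its detector, which another photon must fill, as in quantum scissors and photon catalysis~\cite{Pegg1998,Lvovsky2002}. The refill photons are spread evenly over the detectors. Every set of $N$ vacancies is therefore filled with the same amplitude, and the heralded state is again $S_N$.

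In Appendix~\ref{app:amp} we calculate this amplitude exactly. For even $m-N$, the success probability satisfies
\begin{equation}
P\ \ge\ \Big(\frac59\Big)^{N}N!^2\,e^{-(5N+2)/3}\ \frac{\|S_N\|^2}{m^{2N}}.
\label{eq:P}
\end{equation}
The factor $e^{-m}$ has been replaced by $m^{-2N}$: each output photon costs one power of $m$ to tap and one to replace. No correction of the output is needed, and the detectors only have to distinguish zero, one, and more than one photon.

\ \\
\noindent\textbf{Explicit schemes for GHZ states.}
It remains to choose forms $\ell_i$ with $S_N\propto G$. Any $m\times Nd$ matrix of coefficients is allowed, provided its columns are orthonormal and each sums to zero, because it can then be completed to a suitable $U$. The parity of $m$ can be adjusted with a spare photon that has $\ell_i=0$. The three choices below are verified in Appendix~\ref{app:sol}.

For Bell pairs, we take the DFT on $m=2d+2$ modes and, as in Ref.~\cite{Paesani2021}, pair mode $x$ with mode $m-x$ for $x=1,\dots,d$. Then $S_2=-G$ and
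\begin{equation}
P(2,d)\ \ge\ \frac{d}{45\,(2d+2)^4}.
\label{eq:P2}
\end{equation}
The circuit uses $2d+4$ photons, four more than the minimum for any scheme~\cite{Gliniasty2024}.

For $N=3$, we assign four photons to each level $k$, labelled by signs $s_1,s_2=\pm1$, with
\begin{equation}
\ell_{k,s}=\tfrac12\left(s_1y_{1,k}+s_2y_{2,k}+s_1s_2\,y_{3,k}\right).
\label{eq:l3}
\end{equation}
One spare photon gives $m=4d+1$. Then $S_3=G$ and
\begin{equation}
P(3,d)\ \ge\ \frac{d}{47\,(4d+1)^6}.
\label{eq:P3}
\end{equation}

For arbitrary $N$, we assign $q=2^N-1$ photons to each level and use their Fourier modes $1,2,4,\dots,2^{N-1}$. This gives $S_N\propto G$ with $m\le qd+1$, and proves the lower bound in Eq.~\ref{eq:main}. The construction applies the zero-transmission argument of Refs.~\cite{Tichy2010,Paesani2021} to each level separately. Symmetric polynomials and sums of powers of linear forms have also been used for state preparation by Aralov et al.~\cite{Aralov2025}. What changes the scaling here is the herald.

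Table~\ref{tab} compares the schemes. Equations~\ref{eq:P2} and~\ref{eq:P3} exceed Eq.~\ref{eq:BB} for all $d\ge12$, by a factor that grows exponentially with $d$.

\begin{table}[t]
\footnotesize
\begin{tabular}{c|ccc|cc}
 & \multicolumn{3}{c|}{$N=2$} & \multicolumn{2}{c}{$N=3$}\\
$d$ & Ref.~\cite{Paesani2021} & Eq.~\ref{eq:BB} & Eq.~\ref{eq:P2} & Eq.~\ref{eq:BB} & Eq.~\ref{eq:P3}\\ \hline
4  & $4.2{\cdot}10^{-3}$  & $1.5{\cdot}10^{-2}$  & $8.8{\cdot}10^{-6}$ & $8.2{\cdot}10^{-4}$  & $3.5{\cdot}10^{-9}$\\
8  & $3.7{\cdot}10^{-6}$  & $7.1{\cdot}10^{-5}$  & $1.6{\cdot}10^{-6}$ & $1.3{\cdot}10^{-7}$  & $1.3{\cdot}10^{-10}$\\
16 & $1.1{\cdot}10^{-12}$ & $8.5{\cdot}10^{-10}$ & $2.6{\cdot}10^{-7}$ & $1.5{\cdot}10^{-15}$ & $4.5{\cdot}10^{-12}$\\
32 & $3.9{\cdot}10^{-26}$ & $6.0{\cdot}10^{-20}$ & $3.7{\cdot}10^{-8}$ & $1.1{\cdot}10^{-31}$ & $1.4{\cdot}10^{-13}$
\end{tabular}
\caption{Success probabilities of static schemes, evaluated from the closed formulas. Equation~\ref{eq:BB} is from Ref.~\cite{Bhatti2024}. Equations~\ref{eq:P2} and~\ref{eq:P3} are the lower bounds of this work, rounded down.}
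\label{tab}
\end{table}

\ \\
\noindent\textbf{Constructing qudit gates and larger states.}
The $N=3$ circuit becomes a gate if one of its outputs is used as an input. We feed a qudit into the free inputs of the taps for the modes $y_{3,k}$, herald vacuum in those modes, and use a single refill photon. As shown in Appendix~\ref{app:amp}, this implements the fan-out $\ket{k}\mapsto\ket{k,k}$ with an input-independent probability
\begin{equation}
P_{\mathrm{fan}}\ \ge\ \frac{1}{8\,(4d+1)^4}.
\label{eq:fan}
\end{equation}

A chain of $N-1$ fan-outs turns one photon in a uniform superposition into $\ket{\mathrm{GHZ}(N,d)}$. The chain is static, uses $1+(N-1)(4d+2)$ photons, and succeeds with probability $P_{\mathrm{fan}}^{N-1}=e^{-O(N\log d)}$. It has a worse power of $d$ than Eq.~\ref{eq:main}, but its photon number is linear in $N$ as well as in $d$.

The ancillas and the herald of the fan-out both consist of single photons and vacuum, so the circuit can be run backwards. It then implements the adjoint map $\ket{k,l}\mapsto\delta_{kl}\ket{k}$, a type-I fusion of qudits, with an amplitude of the same modulus. If we fan out one qudit, apply a DFT to the copy, and fuse the copy with a second qudit, we obtain
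\begin{equation}
\ket{k,l}\ \mapsto\ d^{-1/2}\,e^{2\pi\I kl/d}\ket{k,l}.
\end{equation}
This is a heralded controlled-phase gate, the gate that builds qudit cluster states. It uses $O(d)$ unentangled ancilla photons and succeeds with probability $P_{\mathrm{fan}}^2/d=\Omega(d^{-9})$.

\ \\
\noindent\textbf{A limit on static schemes.}
More photons or more heralding patterns cannot make a static scheme succeed with constant probability. In Appendix~\ref{app:bound} we prove that every static scheme obeys
\begin{equation}
P\ \le\ d\,\Big(\frac{31N}{d}\Big)^{N},
\label{eq:upper}
\end{equation}
which is the upper bound in Eq.~\ref{eq:main}. Recent no-go results and probability bounds apply to a specified number of input photons~\cite{Singh2026,Francalanci2026}. Equation~\ref{eq:upper} holds for any number of photons and modes, and for any measurement on the heralding modes.

The idea of the proof is that a herald can only select events that already occur in the output modes. If these modes hold many photons on average, they rarely hold exactly $N$. If they hold few, then some level receives only $O(N/d)$ photons on average and rarely collects all $N$. An inequality for permanents makes both statements quantitative for interfering photons.

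\ \\
\noindent\textbf{Optimal photon cost with feed-forward.}
Switching escapes this limit. Our starting point is the method of Bhatti and Barz~\cite{Bhatti2024}, who multiplex $d$ identical sources and use a DFT to erase the record of which source supplied the output photons. Their sources do so with a fixed probability, so the event that exactly one does is exponentially rare. For Bell pairs it has probability $(d/3)(2/3)^{d-1}$. We make two changes. We use qubit GHZ states as the sources, which covers every $N$, and we lower the emission probability to $1/d$.

For each level $k$, take a dual-rail $N$-qubit GHZ state on the rails $a_{j,k}$ and $y_{j,k}$. A Procrustean filter~\cite{Joo2007} on one rail converts it, with probability at least $1/2$, into
\begin{equation}
\sqrt{1-\tfrac1d}\ \prod_{j=1}^N a_{j,k}\ \pm\ \sqrt{\tfrac1d}\ \prod_{j=1}^N y_{j,k}.
\label{eq:weak}
\end{equation}
For each $j$, send the rails $a_{j,0},\dots,a_{j,d-1}$ through a DFT and count the photons. Any outcome with $N(d-1)$ photons in total heralds $\ket{\mathrm{GHZ}(N,d)}$, up to known phases. This happens with probability
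\begin{equation}
\Big(1-\frac1d\Big)^{d-1}>\frac1e
\label{eq:ff}
\end{equation}
for all $N$ and $d$.

Two consequences are derived in Appendix~\ref{app:ff}. First, one round of switching, which selects $d$ successful sources, gives an overall success probability of at least $(1-e^{-d/4})/e$ from $4^{N+1}Nd$ single photons. Second, repeated feed-forward produces the state from $O(Nd)$ photons on average, with a constant independent of $N$ and $d$. No protocol can use fewer than $Nd$ photons, so this cost is optimal up to that constant.

\ \\
\noindent\textbf{Discussion.}
The exponential dependence on $d$ in earlier GHZ generators comes from their heralding strategies and is not a property of linear optics. The best static success probability decays polynomially, and with feed-forward the three-photon resource states required by the architecture of Ref.~\cite{Paesani2021} have a cost linear in $d$.

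These results concern scaling. For small $d$ the static circuits of Ref.~\cite{Bhatti2024} remain more efficient than ours. Our heralds also rely on accounting for every photon, so the loss per photon must be $O(1/d)$ for the stated scalings to survive. Finally, we have not determined the optimal static exponent, which Eq.~\ref{eq:main} places between $N-1$ and $2N-1$. The gap equals the cost of refilling the $N$ vacancies, and whether a static circuit can avoid that cost is an open question.

\clearpage
\onecolumngrid
\appendix

\section{Calculation of heralded amplitudes and success probabilities}
\label{app:amp}

We first derive three formulas, and then apply them to the state generator and to the fan-out gate.

\subsection{Definitions}

\begin{itemize}
\item $z_1,\dots,z_m$: creation operators of the $m$ final ports, with $Z=\sum_i z_i$.
\item $[F]$: the coefficient of $z_1z_2\cdots z_m$ in a polynomial $F$. This is the unnormalised state heralded by one photon in each final port. Heralding vacuum in a port sets its creation operator to zero.
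\item $f_i=t z_i-\dfrac{t}{3m}Z+r\ell_i$.
\item $I(n,M)=\displaystyle\int_0^\infty e^{-u}u^n\Big(1-\frac{u}{3m}\Big)^M du=\sum_{j=0}^M\binom Mj\Big(\frac{-1}{3m}\Big)^j(n+j)!$.
\end{itemize}

\subsection{Formulas}

\begin{formula}
For $1\le n<m$,
\begin{equation*}
\Big[Z^n\prod_{i=1}^m f_i\Big]=r^n\,t^{m-n}\,I(n,m-n)\,S_n .
\end{equation*}
\label{F:state}
\end{formula}

\begin{proof}
Expand the product by choosing one of the three terms in each $f_i$. The degree in the $z$ variables must be $m$, so exactly $n$ factors contribute $r\ell_i$. Fix the set $J$ of these factors. Among the other $m-n$ factors, suppose that $j$ contribute $-tZ/(3m)$ and the rest contribute $tz_i$. Then $Z^{n+j}$ must supply the $n+j$ missing variables, which it does with coefficient $(n+j)!$. The total weight of $r^n\prod_{i\in J}\ell_i$ is therefore
\begin{equation}
t^{m-n}\sum_j\binom{m-n}{j}\Big(\frac{-1}{3m}\Big)^j(n+j)!=t^{m-n}I(n,m-n).
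\end{equation}
This does not depend on $J$, and summing over $J$ gives $S_n$.
\end{proof}

\begin{formula}
If $\sum_i\ell_i=0$ and $\sum_a\sigma_a=0$, then
\begin{equation*}
\Big[\Big(\sum_a\sigma_az_a\Big)Z\prod_{i=1}^m f_i\Big]=-r^2\,t^{m-2}\,I(1,m-3)\sum_a\sigma_a\ell_a^2 .
\end{equation*}
\label{F:gate}
\end{formula}

\begin{proof}
Expand $[z_aZ\prod_if_i]$ in the same way. Now $|J|=2$, and $f_a$ cannot contribute $tz_a$. If $a\in J$, the other $m-2$ factors are unrestricted, and $r^2\prod_{i\in J}\ell_i$ has weight $t^{m-2}I(1,m-2)$. If $a\notin J$, then $f_a$ must contribute $-tZ/(3m)$, and the weight is $t^{m-2}W$ with $W=-I(2,m-3)/(3m)$. The integral form of $I$ shows that $I(1,m-2)-W=I(1,m-3)$. Hence
\begin{equation}
\Big[z_aZ\prod_if_i\Big]=r^2t^{m-2}\Big(W S_2+I(1,m-3)\,\ell_a\sum_{i\ne a}\ell_i\Big).
\end{equation}
The first term does not depend on $a$, so it cancels when summed against $\sigma_a$. In the second term, $\sum_{i\neq a}\ell_i=-\ell_a$.
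\end{proof}

\begin{formula}
If $M$ is even and $0<M\le m-(n+1)/3$, then $I(n,M)\ge n!\,e^{-(n+1)/3}$.
\label{F:I}
\end{formula}

\begin{proof}
For $0<b<m$ we have
\begin{equation}
\Big(1-\frac bm\Big)^{m-b}=\Big(1+\frac{b}{m-b}\Big)^{-(m-b)}\ge e^{-b}.
\label{eq:elem}
\end{equation}
The function $u^ne^{-u}/n!$ is a probability density with mean $n+1$, and $(1-u/(3m))^M$ is convex because $M$ is even. With $b=(n+1)/3$, Jensen's inequality gives $I(n,M)\ge n!\,(1-b/m)^M$. The claim follows from $M\le m-b$ and Eq.~\ref{eq:elem}.
\end{proof}

\subsection{The state generator}

The interferometer $U$ sends input $i$ to mode $x$ with amplitude $U_{i,x}$, and $U^{-1}$ sends mode $x$ to port $j$ with amplitude $U_{j,x}^*$. Between them, mode $0$ is transmitted with amplitude $2t/3$ and every other mode with amplitude $t$. Register photon $i$ therefore reaches port $j$ with amplitude
\begin{equation}
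t\sum_xU_{i,x}U^*_{j,x}-\frac t3\,U_{i,0}U^*_{j,0}=t\,\delta_{ij}-\frac{t}{3m}.
\end{equation}
It reaches the output modes as $r\ell_i$. After vacuum is heralded in the unused ports, its creation operator becomes $f_i$.

Suppose that $n$ refill photons are injected through an $n$-mode DFT. Each enters mode $0$ with probability $(1-4t^2/9)/n$, and mode $0$ is mapped to $Z/\sqrt m$. All other paths end in unused ports. Up to a phase, each refill photon thus becomes $g_nZ$, where
\begin{equation}
g_n^2=\frac{1-4t^2/9}{nm}\ge\frac{5}{9nm}.
\end{equation}
By Formula~\ref{F:state} with $n=N$, the heralded state is $g_N^N\,r^N t^{m-N}I(N,m-N)\,S_N$. For $r^2=N/m$, its squared norm is
\begin{equation}
P=\Big(\frac{1-4t^2/9}{m^2}\Big)^N\Big(1-\frac Nm\Big)^{m-N}I(N,m-N)^2\,\|S_N\|^2 .
\end{equation}
The second factor is at least $e^{-N}$ by Eq.~\ref{eq:elem}. For even $m-N$, the third is at least $N!^2e^{-2(N+1)/3}$ by Formula~\ref{F:I}. This proves Eq.~\ref{eq:P}.

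\subsection{The fan-out gate}

We use the interferometer defined by Eq.~\ref{eq:l3}, with $m=4d+1\ge9$, $r^2=3/m$ and $n=1$. Heralding vacuum in the modes $y_{3,k}$ leaves $\ell_{k,s}=(s_1y_{1,k}+s_2y_{2,k})/2$, and these forms sum to zero.

An input photon in level $k$ enters the free input of the tap for $y_{3,k}$. If it is transmitted, the herald fails. If it is reflected, it passes through $U^{-1}$. Up to a phase common to all $k$, it therefore becomes $r\sum_a\sigma_az_a$, where $\sigma_{k,s}=s_1s_2/2$ on the four ports of level $k$ and $\sigma_a=0$ elsewhere. We have $\sum_a\sigma_a=0$ and
\begin{equation}
\sum_a\sigma_a\ell_a^2=\frac18\sum_{s_1,s_2}s_1s_2\,(s_1y_{1,k}+s_2y_{2,k})^2=y_{1,k}\,y_{2,k}.
\end{equation}
By Formula~\ref{F:gate}, the circuit maps $\ket k$ to $\ket{k,k}$ with an amplitude that does not depend on $k$. By linearity, it acts in the same way on superpositions and on entangled inputs. Equation~\ref{eq:elem} gives $t^{2(m-2)}\ge(1-3/m)e^{-3}\ge\frac23e^{-3}$, and with Formula~\ref{F:I} we find
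\begin{equation}
P_{\mathrm{fan}}=g_1^2\,r^6\,t^{2(m-2)}I(1,m-3)^2\ \ge\ \frac{5}{9m}\cdot\frac{27}{m^3}\cdot\frac23e^{-3}\cdot e^{-4/3}=\frac{10\,e^{-13/3}}{m^4}>\frac{1}{8m^4}.
\end{equation}
The herald guarantees one photon in each output qudit. Gates can therefore be chained with fixed connections, and all detectors can be read at the end.

\section{Solutions for GHZ generation}
\label{app:sol}

Let $p_n=\sum_i\ell_i^n$. Newton's identities read $nS_n=\sum_{j=1}^n(-1)^{j-1}S_{n-j}\,p_j$, with $S_0=1$. In each solution below, the columns of coefficients are normalised non-trivial characters of a finite abelian group. Any two of them are either distinct characters on the same set of photons or have disjoint supports. The columns are thus orthonormal and sum to zero, so $S_1=p_1=0$. We also use $\|G\|^2=d$.

\subsection{Bell pairs and three-photon states}

For $N=2$, let $\ell_i=m^{-1/2}\sum_{x\in\mathcal X}e^{2\pi\I ix/m}y_x$, with $m=2d+2$ and $\mathcal X=\{1,\dots,m-1\}\setminus\{d+1\}$. Summing $\ell_i^2$ over $i$ keeps only the pairs of modes whose labels add up to $m$. Hence $p_2=2\sum_{x=1}^dy_xy_{m-x}=2G$ and $S_2=-p_2/2=-G$. The constant in Eq.~\ref{eq:P} is $(100/81)e^{-4}>1/45$, which gives Eq.~\ref{eq:P2}.

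For $N=3$, cube Eq.~\ref{eq:l3}. Every monomial except $y_{1,k}y_{2,k}y_{3,k}$ carries a factor $s_1$, $s_2$ or $s_1s_2$, and cancels in the sum over signs. The surviving monomial has coefficient $4\cdot6/8=3$. Hence $p_3=3G$ and $S_3=p_3/3=G$. The constant in Eq.~\ref{eq:P} is $(500/81)e^{-17/3}>1/47$, which gives Eq.~\ref{eq:P3}.

\subsection{A solution for every $N$}

\begin{formula}
Let $q=2^N-1$ and $1\le n\le N$. If $j_1,\dots,j_n\in\{1,\dots,N\}$ satisfy $\sum_{\nu}2^{j_\nu-1}=0 \bmod q$, then $n=N$ and the $j_\nu$ are all different.
\label{F:binary}
\end{formula}

\begin{proof}
Whenever two terms of the sum are equal, replace them by their sum, reading $2^N$ as $1$. This preserves the sum modulo $q$ and lowers the number of terms by one. The process ends with a non-empty set of distinct powers from $\{1,2,\dots,2^{N-1}\}$. Their sum lies between $1$ and $q$, so it must equal $q$, and all $N$ powers are present. Since $n\le N$, no replacement took place.
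\end{proof}

For $k=0,\dots,d-1$ and $i=0,\dots,q-1$, define
\begin{equation}
\ell_{k,i}=\frac{1}{\sqrt q}\sum_{j=1}^N\exp\Big(\frac{2\pi\I}{q}\,i\,2^{j-1}\Big)\,y_{j,k},
\end{equation}
and add a spare photon if $qd-N$ is odd. In $p_n$, the sum over $i$ keeps only the monomials that satisfy the condition of Formula~\ref{F:binary}. Thus $p_1=\dots=p_{N-1}=0$ and $p_N=N!\,q^{1-N/2}G$. Newton's identities give
\begin{equation}
S_N=(-1)^{N-1}(N-1)!\,q^{1-N/2}\,G .
\end{equation}
Since $m\le qd+1\le2^Nd$, Eq.~\ref{eq:P} yields $P\ge c_Nd^{1-2N}$ with
\begin{equation}
c_N=\Big(\frac59\Big)^N e^{-(5N+2)/3}\,N!^2\,(N-1)!^2\,q^{2-N}\,2^{-2N^2}.
\end{equation}

\section{Upper bound for static schemes}
\label{app:bound}

\subsection{An inequality for permanents}

The proof combines the Glynn--Gurvits estimator for the permanent (see Ref.~\cite{Aaronson2014}) with a standard comparison between random phases and Gaussian variables.

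\begin{formula}
If $K$ is a Hermitian matrix of any size with operator norm $\|K\|\le1/6$, then
\begin{equation*}
|\perm(\mathbb I+K)|\le\exp\left(\Tr K+3\Tr K^2\right).
\end{equation*}
\label{F:perm}
\end{formula}

\begin{proof}
Let $M=\mathbb I+K$, and let $\zeta$ be a vector of independent, uniformly random phases. Expanding the product shows that $\perm M=\mathbb E\prod_i\zeta_i^*(M\zeta)_i$. Applying $|w|\le e^{(|w|^2-1)/2}$ to each factor gives
\begin{equation}
|\perm M|\le\mathbb E\,e^{\zeta^\dagger H\zeta}=e^{\Tr H}\,\mathbb E\,e^{\zeta^\dagger H_0\zeta},
\qquad H=\frac{M^2-\mathbb I}{2}=K+\frac{K^2}{2},
\end{equation}
where $H_0$ is $H$ with its diagonal set to zero. Put $C=(4/\pi)H_0$. From $\|H_0\|\le2\|H\|\le13/36$ we obtain $\|C\|<1/2$. Moreover,
\begin{equation}
\Tr C=0,\qquad \Tr C^2\le\frac{16}{\pi^2}\Tr H^2\le\frac{16}{\pi^2}\Big(\frac{13}{12}\Big)^2\Tr K^2\le2\Tr K^2 .
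\end{equation}
A standard complex Gaussian vector can be written as $\gamma_i=\rho_i\zeta_i$. The moduli $\rho_i$ are independent of each other and of $\zeta$, with mean $\sqrt\pi/2$. Because $C$ has zero diagonal, the average of $\gamma^\dagger C\gamma$ over the moduli is $\zeta^\dagger H_0\zeta$. Jensen's inequality then gives
\begin{equation}
\mathbb E\,e^{\zeta^\dagger H_0\zeta}\le\mathbb E\,e^{\gamma^\dagger C\gamma}=\frac{1}{\det(\mathbb I-C)}\le e^{\Tr C+\Tr C^2}\le e^{2\Tr K^2},
\end{equation}
where we used $-\ln(1-x)\le x+x^2$ for $|x|\le1/2$. The claim follows from $\Tr H=\Tr K+\frac12\Tr K^2$.
\end{proof}

\subsection{Bound on the success probability}

Consider a static scheme with success probability $P$ and $n$ single photons in distinct input modes. Let $\pi_k$ be the probability, with the herald ignored, that the output modes hold one photon in each mode of level $k$ and no others. Each accepted outcome leaves a state in which this event has probability $1/d$. Therefore
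\begin{equation}
P\le d\,\pi_k\qquad\text{for every }k.
\label{eq:pik}
\end{equation}
This step allows outcome-dependent phases. It does not allow outcome-dependent rerouting of the output modes, which we count as feed-forward.

Let $v_x\in\mathbb C^n$ list the amplitudes from the $n$ photons to mode $x$. By unitarity, $\sum_xv_xv_x^\dagger=\mathbb I$ when the sum runs over all modes. The matrix $A=\sum_{x\in\mathcal X}v_xv_x^\dagger$ thus satisfies $0\le A\le\mathbb I$. Its trace $\mu$ is the mean number of photons in the output modes.

Let $\hat n_x$ be the photon number in mode $x$. For $\lambda_x>0$, the operator $\prod_x\lambda_x^{\hat n_x}$ multiplies the creation operator of mode $x$ by $\lambda_x$. The overlap of two products of creation operators is the permanent of their pairwise overlaps, so
\begin{equation}
\Big\langle\prod_{x\in\mathcal X}\lambda_x^{\hat n_x}\Big\rangle=\perm\Big(\mathbb I+\sum_{x\in\mathcal X}(\lambda_x-1)\,v_xv_x^\dagger\Big).
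\label{eq:gen}
\end{equation}

Choose a level $k$ with $\sum_j\|v_{j,k}\|^2\le\mu/d$. If some $v_{j,k}$ vanishes, then $\pi_k=0$ and we are done. Otherwise, set
\begin{equation}
\lambda_{j,k}=\frac56+\frac{1}{6N\|v_{j,k}\|^2}
\end{equation}
for the $N$ modes of this level, and $\lambda_x=5/6$ for the other output modes. The matrix in Eq.~\ref{eq:gen} is then $\mathbb I+K$, with
\begin{equation}
K=\frac{B-A}{6},\qquad B=\frac1N\sum_{j=1}^N\frac{v_{j,k}v_{j,k}^\dagger}{\|v_{j,k}\|^2}.
\end{equation}
Here $0\le B\le\mathbb I$ and $\Tr B=1$. It follows that $\|K\|\le1/6$ and $\Tr K=(1-\mu)/6$. Since $\Tr AB\ge0$, we also have $\Tr K^2\le(1+\mu)/36$.

The left side of Eq.~\ref{eq:gen} is a sum of non-negative terms, one of which is $\pi_k\prod_j\lambda_{j,k}$. By Formula~\ref{F:perm}, the right side is at most $e^{1/4-\mu/12}$. Hence
\begin{equation}
\pi_k\le e^{1/4-\mu/12}\prod_{j=1}^N6N\|v_{j,k}\|^2\le e^{1/4-\mu/12}\Big(\frac{6\mu}{d}\Big)^N\le e^{1/4}\Big(\frac{72N}{e\,d}\Big)^N .
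\end{equation}
The second step is the inequality of arithmetic and geometric means, and the third takes the maximum over $\mu$, which lies at $\mu=12N$. For $N\ge2$ the last expression is below $(31N/d)^N$. Together with Eq.~\ref{eq:pik}, this proves Eq.~\ref{eq:upper}.

\section{GHZ generation with feed-forward}
\label{app:ff}

\subsection{From qubit to qudit GHZ states}

Start from $(\prod_ja_{j,k}\pm\prod_jy_{j,k})/\sqrt2$. Pass the rail $y_{1,k}$ through a beam splitter of transmissivity $1/(d-1)$, and herald vacuum in the reflected port. This gives the state in Eq.~\ref{eq:weak} with probability $d/(2d-2)\ge1/2$.

In the product of $d$ such states, the component with $N(d-1)$ photons in the $a$ rails is
\begin{equation}
\frac{1}{\sqrt d}\Big(1-\frac1d\Big)^{(d-1)/2}\sum_{k=0}^{d-1}\pm R_k\prod_{j}y_{j,k},
\qquad R_k=\prod_{j}\prod_{l\ne k}a_{j,l}.
\end{equation}
Its squared norm is $(1-1/d)^{d-1}$, which exceeds $1/e$.

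It remains to check that the detectors reveal nothing about $k$. This is the shift property of the DFT used in Refs.~\cite{Knill2001,Bhatti2024}. The DFTs act as $a_{j,l}\mapsto d^{-1/2}\sum_c\omega^{lc}b_{j,c}$, with $\omega=e^{2\pi\I/d}$. The monomial $R_k$ is obtained from $R_0$ by the cyclic shift $l\mapsto l+k$, and this shift multiplies $b_{j,c}$ by $\omega^{kc}$. Consider a detection pattern in which the port labels $c$ of all photons add up to $s$. Its amplitude from $R_k$ is $\omega^{ks}$ times its amplitude from $R_0$. The heralded state is therefore proportional to $\sum_k\pm\omega^{ks}\prod_jy_{j,k}$, and phase shifters on one qudit convert it to $G$.

\subsection{Photon cost}

We use two known results on qubits.
\begin{itemize}
\item A static circuit heralds a dual-rail $N$-qubit GHZ state, up to known Pauli operators, from $2N$ single photons with probability $2^{1-2N}$~\cite{Bartolucci2021}.
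\item With feed-forward, a linear cluster state of $L$ qubits can be grown by fusion from $O(L)$ Bell pairs on average~\cite{Browne2005}.
\end{itemize}
The Pauli operators are harmless. Phase flips only change the sign in Eq.~\ref{eq:weak}. Bit flips only change which rails are routed to the DFTs, and the filter can act on a fixed rail before this routing.

For the scheme with one round of switching, we run $2\cdot4^Nd$ qubit GHZ generators in parallel, each followed by a filter. This takes $4^{N+1}Nd$ photons. Each unit succeeds independently with probability at least $4^{-N}$, so the mean number of successes is at least $2d$. By the Chernoff bound, fewer than $d$ succeed with probability at most $e^{-d/4}$. A switch routes $d$ successful states to the DFTs and the outputs. The overall success probability is at least $(1-e^{-d/4})/e$.

With repeated feed-forward, let $Q_N$ be the average number of photons consumed per qubit GHZ state. Collecting $d$ filtered states costs $2(d-1)Q_N$ photons on average. By Eq.~\ref{eq:ff}, fewer than $e$ such attempts are needed on average, so the total cost is below
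\begin{equation}
2e\,(d-1)\,Q_N .
\end{equation}
For $N=3$, the static qubit generator gives $Q_3\le6\cdot32=192$. For general $N$, we grow a linear cluster of $2N-1$ qubits from Bell pairs, which cost $32$ photons each on average. Measuring the $N-1$ even-numbered qubits in the $X$ basis leaves an $N$-qubit GHZ state, up to known Pauli operators~\cite{Briegel2001}. Thus $Q_N=O(N)$, and the total cost is $O(Nd)$.

\subsection{Minimal number of photons}

For $N=2$, the need for $2d$ photons was conjectured in Ref.~\cite{Paesani2021} and follows from the rank condition of Ref.~\cite{Gliniasty2024}. The same idea covers all $N$ and all adaptive protocols built from single photons, linear optics and photon detection.

We may suppose that every detected or discarded mode is measured with photon-number resolution. The target state is pure, so each refined outcome of a successful run still yields it. Along a fixed sequence of outcomes, the protocol is a fixed linear optical circuit acting on some number $n$ of single photons. Its output is therefore a polynomial in $n$ linear forms $\ell_1,\dots,\ell_n$, where $\ell_i$ is the part of photon $i$ that reaches the output modes.

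If $n<Nd$, all these forms vanish on some non-zero vector $w\in\mathbb C^{Nd}$, and the derivative of the output polynomial along $w$ is zero. For $N\ge2$, however, the $Nd$ first derivatives of $G$ are distinct monomials, and so are linearly independent. Every successful run therefore consumes at least $Nd$ photons.

\end{document}
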